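\documentclass[leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\IW}{{}^{I}W}
\newcommand{\lexp}[2]{{}^{#1}\!{#2}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inn}{int}

\begin{document}

\title{A short proof of the stratification theorem\\ for algebraic zip data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parabolic subgroups of a connected reductive group $G$, together with an isogeny between their reductive quotients, determine a zip group acting on~$G$. Pink, Wedhorn and Ziegler decomposed $G$ into smooth invariant pieces, computed their dimensions and closures, and showed that the pieces are the orbits whenever the number of orbits is finite. We give a short proof of these theorems, for every isogeny and in every characteristic, from textbook facts on algebraic groups.

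Disjointness and one half of the closure relation come from computing a single product of Bruhat cells in two ways. The covering property and the other half come from a single descent argument. We need no induction over smaller zip data and no theory of minimal length elements in twisted conjugacy classes.
\end{abstract}


\section{Introduction}

\subsection{Background}

Let $k$ be an algebraically closed field of arbitrary characteristic. In his theory of parabolic character sheaves, Lusztig \cite{Lu} partitioned certain varieties attached to a reductive group $G$ into $G$-stable pieces, by a recursion that goes back to B\'edard~\cite{Be}. He \cite{He1} found the closures of these pieces. Further treatments and generalizations are due to Springer \cite{Sp2}, Lu and Yakimov \cite{LY}, and He \cite{He2}. A version of the recursion twisted by Frobenius led Moonen and Wedhorn \cite{MW} to the classification of $F$-zips.

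Pink, Wedhorn and Ziegler \cite{PWZ} united the two situations in the notion of an algebraic zip datum. The purpose of this article is to give a simpler proof of their main results.

\subsection{Main results}

We write $\lexp{h}{X}=hXh^{-1}$, and $\pi_P\colon P\to P/R_uP$ for the quotient by the unipotent radical.

\begin{definition}[\cite{PWZ}]
Let $G$ be a connected reductive group over $k$, let $P$, $Q\subset G$ be parabolic subgroups, and let $\varphi\colon P/R_uP\to Q/R_uQ$ be an isogeny. One calls $\CZ=(G,P,Q,\varphi)$ a \emph{connected algebraic zip datum}. Its \emph{zip group} is
\[
E=\{(p,q)\in P\times Q \mid \varphi(\pi_P(p))=\pi_Q(q)\},
\]
acting on $G$ by $(p,q)\cdot x=pxq^{-1}$.
\end{definition}

Fix a \emph{frame} of $\CZ$. This consists of a Borel subgroup $B\subset Q$, a maximal torus $T\subset B$ and an element $g\in G$, such that $\lexp{g}{B}\subset P$ and $\varphi\circ\pi_P$ maps $\lexp{g}{B}$ and $\lexp{g}{T}$ onto $\pi_Q(B)$ and $\pi_Q(T)$. Frames exist by the conjugacy of Borel pairs. Let $W$ be the Weyl group of $(G,T)$, with the length $\ell$ and the Bruhat order $\leq$ defined by~$B$, and let $\dot z$ denote a representative of $z\in W$. If $I$ and $J$ are the types of $P$ and $Q$, then $\varphi\circ\inn(g)$ induces an isomorphism of Coxeter systems $\psi\colon(W_I,I)\to(W_J,J)$. Let $\IW$ be the set of shortest representatives of the cosets in $W_I\backslash W$. The \emph{pieces} are the sets
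\begin{equation}
G^w=E\cdot(gB\dot wB),\qquad w\in\IW.
\end{equation}
We prove the following three theorems, which are Theorems 1.3, 1.4 and 1.5 of \cite{PWZ}.

\begin{theorem}\label{A}
The group $G$ is the disjoint union of the pieces $G^w$ for $w\in\IW$. Each $G^w$ is a smooth locally closed subvariety of dimension $\dim P+\ell(w)$.
\end{theorem}

For $w\in\IW$ and $z\in W$ write $w\preccurlyeq z$ if $yw\psi(y)^{-1}\leq z$ for some $y\in W_I$.

\begin{theorem}\label{B}
For every $z\in W$ we have
\[
\overline{E\cdot(gB\dot zB)}\ =\coprod_{w\in\IW,\ w\preccurlyeq z}G^w.
\]
For $z\in\IW$ this describes the closure of the piece $G^z$.
\end{theorem}

The case $z\notin\IW$ is not part of the theorem in \cite{PWZ}, but it costs nothing here. When $\varphi$ is an isomorphism it is contained in \cite{LY} and \cite{He2}.

\begin{theorem}\label{C}
If $E$ has only finitely many orbits in $G$, then these orbits are the pieces $G^w$, and they are represented by the elements $g\dot w$ for $w\in\IW$.
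\end{theorem}

The passage to non-connected groups in \cite[\S10]{PWZ} is a formal deduction from these theorems, and we do not repeat it. Nor do we discuss the results of \cite{PWZ} on stabilizers.

\subsection{Comparison with earlier proofs}

The proof in \cite{PWZ} attaches a smaller zip datum to each $(P,Q)$-double coset and compares the orbits of the two data. The decomposition, the dimension formula, the description of the pieces by Bruhat cells and the key lemma on closures are then proved by separate inductions on $\dim G$. The argument of Lu and Yakimov \cite{LY} likewise rests on an inductive classification of orbits.

The shortest earlier route that we know, and the closest to ours, is He's method of partial conjugation \cite{He2}, as presented in \cite[\S2]{He3} and \cite[\S\S1--3]{FH}. It derives the covering property and the closure relation from a combinatorial theory of minimal length elements in twisted $W_I$-conjugacy classes \cite[\S\S2--4]{He2}. For disjointness these two accounts refer back to the work of Lusztig or Springer, and \cite{FH} does the same for smoothness.

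The present proof is simpler in three respects.
\begin{itemize}
\item[(1)] Disjointness and the inclusion ``$\subset$'' of Theorem~\ref{B} follow at once from the equation $px=x'q$ (Proposition~\ref{separation}). This replaces both the inductive proof of disjointness and \cite[Lemma~6.9]{PWZ}.
\item[(2)] We apply partial conjugation to one point at a time and keep track of the saturated cell containing it (Proposition~\ref{descent}). This gives the covering property and the inclusion ``$\supset$'' together. Neither the theory of minimal length elements nor the density statement \cite[Lemma~6.10]{PWZ} is needed.
\item[(3)] Theorem~\ref{C} follows from the dimension formula, because orbits of unipotent groups are closed. This requires neither a classification of the orbits inside a piece nor the Lang--Steinberg theorem.
\end{itemize}

Several ingredients are borrowed. Moving a Bruhat cell from one side of a product to the other is the cyclic shift of Deligne and Lusztig \cite[\S1]{DL}, and the descent in (2) is modelled on He's reduction \cite[\S3]{He2}. Estimates for products of Bruhat cells occur in the earlier work on closures, for instance in \cite[Lemma~6.7]{PWZ}. The chain of parabolics in Section~\ref{Smooth} is the B\'edard--Lusztig sequence, written down for one fixed~$w$; its limit is also known as the canonical parabolic \cite{Ko}. Smoothness has been proved through iterated fibrations in \cite{Lu} and \cite[\S4]{LY}, and Lemma~\ref{core} follows \cite[\S2]{He3} and \cite[\S3.1]{FH}. Our contribution lies in the shortcuts (1)--(3). No result of these papers is assumed below.

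\subsection{Contents of the paper}

Section~\ref{Prelim} lists the standard facts that we use. In Section~\ref{Cells} we show that the pieces are disjoint, and in Section~\ref{Smooth} that they are smooth of the stated dimension. Section~\ref{Closure} completes the proofs of Theorems \ref{A} and~\ref{B}. Theorem~\ref{C} is proved in Section~\ref{Finite}.


\section{Preliminaries on algebraic groups and Bruhat cells}\label{Prelim}

All varieties and subgroups carry their reduced structure. Throughout, $G$ is connected reductive, with a Borel subgroup $B$ and a maximal torus $T\subset B$.

\subsection{Algebraic groups}

\begin{lemma}\label{proper}
Let an algebraic group $\Gamma$ act on a variety $X$, and let $\Gamma'$ be a closed subgroup with $\Gamma/\Gamma'$ complete. If $Y\subset X$ is closed and $\Gamma'$-stable, then $\Gamma\cdot Y$ is closed.
\end{lemma}

\begin{proof}
It is the projection of the closed subset $\{(\gamma\Gamma',x)\mid\gamma^{-1}x\in Y\}$ of $\Gamma/\Gamma'\times X$.
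\end{proof}

\begin{theorem}[Kostant--Rosenlicht, {\cite[Proposition~4.10]{Bo}}]\label{KR}
Every orbit of a unipotent group on an affine variety is closed.
\end{theorem}

The next lemma is the case $P=Q=G$ of Theorem~\ref{A}, so every proof must use or contain it. For completeness we recall the argument, which is essentially Steinberg's.

\begin{lemma}[Steinberg, {\cite[Lemma~7.3]{St}}]\label{steinberg}
If $\theta\colon G\to G$ is an isogeny with $\theta(B)=B$, then every element of $G$ has the form $hb\theta(h)^{-1}$ with $h\in G$ and $b\in B$.
\end{lemma}

\begin{proof}
These elements form a closed set by Lemma~\ref{proper}. So it suffices that $(h,b)\mapsto hbt\theta(h)^{-1}t^{-1}$ be dominant for some $t\in T$. The differential of this map at $(1,1)$ is surjective if $1-\Ad(t)\circ d\theta$ is invertible on $\Lie G/\Lie B$. Take $t=\lambda(a)$ for a cocharacter $\lambda$ with positive weights on that space. The determinant is then a polynomial in $a$ with constant term~$1$, hence non-zero for some $a\in k^\times$.
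\end{proof}

\begin{lemma}\label{parabolics}
Let $P=U\rtimes L$ and $Q=V\rtimes M$ be Levi decompositions of parabolic subgroups of $G$, with $T\subset L\cap M$.
\begin{itemize}
\item[(a)] The group $(P\cap Q)U$ is parabolic, with Levi component $L\cap M$ and unipotent radical $U(L\cap V)$. If $Q$ is a Borel subgroup of $G$, then $L\cap Q$ is a Borel subgroup of~$L$.
\item[(b)] The map $PQ\to P/(P\cap Q)$, $pq\mapsto p(P\cap Q)$ is a morphism.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) see \cite[\S2.8]{Ca}. The space $\Lie P\cap\Lie Q$ is spanned by $\Lie T$ and the root spaces common to $P$ and $Q$, so it equals $\Lie(P\cap Q)$. Hence the orbit map $P/(P\cap Q)\to PQ/Q$ is an isomorphism \cite[Proposition~6.7]{Bo}, which gives~(b).
\end{proof}

\subsection{Bruhat cells}

We refer to \cite[Chapter~8]{Sp1} and \cite[Chapter~2]{BB} for the following facts. The cells $C_z=B\dot zB$ for $z\in W$ partition~$G$. They are irreducible of dimension $\dim B+\ell(z)$, and $\overline{C_z}=\bigcup_{z'\leq z}C_{z'}$.

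Call a product $ab$ in $W$ \emph{reduced} if $\ell(ab)=\ell(a)+\ell(b)$. In that case $C_aC_b=C_{ab}$ and $a,b\leq ab$. For a simple reflection $s$ one has $C_sC_b\subset C_b\cup C_{sb}$ and $C_aC_s\subset C_a\cup C_{as}$. Applying this along a reduced word gives, for all $a,b\in W$,
\begin{equation}\label{product}
C_aC_b\subset\bigcup_{a'\leq a}C_{a'b}
\qquad\text{and}\qquad
C_aC_b\subset\bigcup_{b'\leq b}C_{ab'}.
\end{equation}

Let $I$ be a set of simple reflections and $L\supset T$ the standard Levi subgroup of type~$I$. Every element of $W$ is uniquely a product $yw$ with $y\in W_I$ and $w\in\IW$, and this product is reduced. For $w\in\IW$ the element $w^{-1}$ sends the positive roots of $L$ to positive roots, that is,
\begin{equation}\label{positive}
B\cap L\subset\lexp{\dot w}{B}.
\end{equation}
Finally, no reduced word for an element of $\IW$ begins with a letter from~$I$. So the subword property of the Bruhat order shows that for $w,w'\in\IW$ and $y\in W_I$
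\begin{equation}\label{projection}
w'\leq yw\quad\Longrightarrow\quad w'\leq w.
\end{equation}


\section{The zip group and Bruhat cells}\label{Cells}

From now on we fix a connected algebraic zip datum and a frame. Left translation by $g^{-1}$ turns the action of $E$ into that of the zip group of $(G,\lexp{g^{-1}}{P},Q,\varphi\circ\inn(g))$, and it does not affect $I$, $J$ or~$\psi$. We therefore assume that $g=1$. Then $P$ and $Q$ both contain $B$, and $G^w=E\cdot C_w$.

Let $P=U\rtimes L$ and $Q=V\rtimes M$ be the Levi decompositions with $T\subset L\cap M$. We view $\varphi$ as an isogeny $L\to M$. It satisfies $\varphi(T)=T$ and $\varphi(B\cap L)=B\cap M$, and
\[
E=\{(ul,v\varphi(l))\mid u\in U,\ v\in V,\ l\in L\}.
\]
Both projections $E\to P$ and $E\to Q$ are surjective. Put $E_B=E\cap(B\times B)$.

\begin{lemma}\label{exchange}
Let $y\in W_I$.
\begin{itemize}
\item[(a)] For $(p,q)\in E$ we have $p\in C_y$ if and only if $q\in C_{\psi(y)}$.
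\item[(b)] For every subset $X\subset G$ we have $E\cdot(C_yX)=E\cdot(XC_{\psi(y)})$.
\item[(c)] The variety $E/E_B$ is complete of dimension $\dim P-\dim B$.
\end{itemize}
\end{lemma}

\begin{proof}
The cells $C_y\subset P$ and $C_{\psi(y)}\subset Q$ are the preimages of the cells of $y$ in $L$ and of $\psi(y)$ in~$M$. The isogeny $\varphi$ maps the first of these onto the second, and $\psi$ is bijective. This gives~(a). Part (b) follows from (a), the surjectivity of the projections, and the identity $(p,q)\cdot(xq)=px$. By (a) for $y=1$, the map $l\mapsto(l,\varphi(l))$ induces a bijective morphism $L/(B\cap L)\to E/E_B$, whence~(c).
\end{proof}

\begin{proposition}\label{separation}
Let $w\in\IW$ and $z\in W$, and suppose that $G^w$ meets $C_z$. Then $w\preccurlyeq z$. If moreover $z\in\IW$, then $z=w$. In particular the pieces are pairwise disjoint.
\end{proposition}

\begin{proof}
By assumption $px=x'q$ for some $x\in C_w$, $x'\in C_z$ and $(p,q)\in E$. Let $y\in W_I$ be such that $p\in C_y$. Then $px$ lies in $C_yC_w=C_{yw}$, while $x'q$ lies in $C_zC_{\psi(y)}$. So \eqref{product} gives
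\[
yw=z'\psi(y)\qquad\text{for some }z'\leq z.
\]
This says that $w\preccurlyeq z$. As $yw$ is reduced and $\ell(\psi(y))=\ell(y)$, it also shows that $\ell(w)\leq\ell(z')\leq\ell(z)$.

If $z\in\IW$, we may exchange the roles of $w$ and $z$, and so $\ell(w)=\ell(z)$. Then $z'=z$, and the product $z\psi(y)$ is reduced. Hence $z\leq z\psi(y)=yw$, and $z\leq w$ by \eqref{projection}. Since the lengths agree, $z=w$.
\end{proof}


\section{Smoothness and dimension of $G^w$}\label{Smooth}

In this section we fix $w\in\IW$ and put $\theta=\inn(\dot w)\circ\varphi\colon L\to G$.

Consider a parabolic $P'$ with $B\subset P'\subset P$, of type $K\subset I$ and with Levi component $L'\supset T$. We call the standard parabolic $Q'$ of type $\psi(K)$ its \emph{partner}. It has the Levi component $\varphi(L')$. For $(p,q)\in E$, Lemma~\ref{exchange}(a) shows that $p\in P'$ if and only if $q\in Q'$.

\begin{construction}\label{chain}
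Starting from $P_0=P$, let $Q_n$ be the partner of $P_n$ and set
\[
P_{n+1}=(P\cap\lexp{\dot w}{Q_n})\,U.
\]
By \eqref{positive} this subgroup of $P$ contains $(B\cap L)U=B$, so the recursion makes sense. By Lemma~\ref{parabolics}(a) the Levi components $L_n\supset T$ of the $P_n$ satisfy
\begin{equation}\label{levi}
L_{n+1}=L\cap\theta(L_n).
\end{equation}
Let $E_n=E\cap(P_n\times Q_n)$; this is the preimage of $P_n$ in~$E$. The recursion preserves inclusions and $P_1\subset P_0$. So the $P_n$ decrease, and they are eventually constant. We denote the final values of $P_n$, $Q_n$, $E_n$, $L_n$ by $P_\infty$, $Q_\infty$, $E_\infty$, $H$.
\end{construction}

\begin{lemma}\label{core}
We have $E_\infty\cdot C_w=P_\infty\dot wQ_\infty=P_\infty\dot wB$. This is a smooth locally closed subvariety of $G$ of dimension $\dim P_\infty+\ell(w)$.
\end{lemma}

\begin{proof}
By \eqref{levi} we have $H\subset\theta(H)$. Both groups are connected of the same dimension, so $\theta(H)=H$. The Borel subgroups $B\cap H$ and $\theta(B\cap H)$ of $H$ both lie in the Borel subgroup $\lexp{\dot w}{B}\cap H$, the first by \eqref{positive}. Hence $\theta(B\cap H)=B\cap H$.

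Let $U_\infty$, $V_\infty\subset B$ be the unipotent radicals of $P_\infty$ and $Q_\infty$. Since $\dot w\varphi(H)=H\dot w$, we have
\[
P_\infty\dot wQ_\infty=U_\infty H\dot wV_\infty=P_\infty\dot wB.
\]
This set is an orbit of $P_\infty\times Q_\infty$, hence smooth, locally closed and $E_\infty$-stable. It is the union of the cells $C_yC_w=C_{yw}$ for $C_y\subset P_\infty$, which gives its dimension. For $h\in H$ and $b\in B\cap H$, the element $(h,\varphi(h))\in E_\infty$ maps the subset $U_\infty b\dot wV_\infty$ of $C_w$ onto
\[
U_\infty\,hb\theta(h)^{-1}\,\dot wV_\infty.
\]
By Lemma~\ref{steinberg} for $H$, these sets cover $U_\infty H\dot wV_\infty$.
\end{proof}

\begin{theorem}\label{smooth}
The piece $G^w$ is a smooth locally closed subvariety of $G$ of dimension $\dim P+\ell(w)$.
\end{theorem}

\begin{proof}
We show by descending induction on $n$ that $X_n=E_n\cdot C_w$ is smooth and locally closed of dimension $\dim P_n+\ell(w)$. For large $n$ this is Lemma~\ref{core}, and $X_0=G^w$.

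The set $X_n$ lies in the locally closed subvariety $P_n\dot wQ_n$. As $P_n\cap\lexp{\dot w}{Q_n}\subset P_{n+1}$, Lemma~\ref{parabolics}(b) provides a morphism
\[
f\colon P_n\dot wQ_n\longrightarrow P_n/P_{n+1},\qquad p\dot wq\longmapsto pP_{n+1}.
\]
It is equivariant for $E_n$, which acts transitively on the target. The base point $o$ has stabilizer $E_{n+1}$, and the fiber $F=f^{-1}(o)$ contains the $E_{n+1}$-stable set $X_{n+1}$. Since $X_n=E_n\cdot X_{n+1}$, it follows that $X_n\cap F=X_{n+1}$.

The map $P_n\to P_n/P_{n+1}$ has sections over the translates of the big cell, and $E_n\to P_n$ has the section $ul\mapsto(ul,\varphi(l))$. So $P_n/P_{n+1}$ is covered by open sets $\Omega$ with morphisms $\sigma\colon\Omega\to E_n$ such that $\sigma(\omega)\cdot o=\omega$. The map
\[
\Omega\times F\longrightarrow f^{-1}(\Omega),\qquad(\omega,x)\longmapsto\sigma(\omega)\cdot x
\]
is an isomorphism, with inverse $x\mapsto(f(x),\sigma(f(x))^{-1}\cdot x)$. It carries $\Omega\times X_{n+1}$ onto $X_n\cap f^{-1}(\Omega)$. Thus $X_n$ is smooth and locally closed of dimension $\dim X_{n+1}+\dim P_n/P_{n+1}$, as required.
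\end{proof}


\section{Decomposition of $G$ and closure relation}\label{Closure}

The remaining assertions of Theorems \ref{A} and \ref{B} are consequences of the following statement.

\begin{proposition}\label{descent}
For every $z\in W$ and $x\in C_z$ there exists $w\in\IW$ such that
\[
x\in G^w\subset\overline{E\cdot C_z}.
\]
\end{proposition}

\begin{proof}
We construct elements $z=z_0,z_1,\dots$ of $W$ such that each $C_{z_n}$ meets the orbit of $x$ and lies in $E\cdot C_z$. Given $z_n$, write $z_n=y_nw_n$ with $y_n\in W_I$ and $w_n\in\IW$. By Lemma~\ref{exchange}(b),
\[
E\cdot C_{z_n}=E\cdot(C_{y_n}C_{w_n})=E\cdot(C_{w_n}C_{\psi(y_n)}).
\]
So the orbit of $x$ meets one of the cells whose union is $C_{w_n}C_{\psi(y_n)}$. We take this cell as $C_{z_{n+1}}$.

By \eqref{product} we have $z_{n+1}=w_nb$ for some $b\leq\psi(y_n)$. Hence $\ell(z_{n+1})\leq\ell(z_n)$, and equality forces $z_{n+1}$ to be the reduced product $w_n\psi(y_n)$. Equality holds for all large~$n$. For these $n$ we have $w_n\leq z_{n+1}$, and so $w_n\leq w_{n+1}$ by \eqref{projection}. Therefore $w_n$ is eventually equal to a fixed $w\in\IW$. After discarding finitely many terms and renumbering, we have
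\[
z_n=y_nw\qquad\text{and}\qquad y_{n+1}=w\psi(y_n)w^{-1}\qquad\text{for all }n\geq0.
\]

Now apply Construction~\ref{chain} to $w$. The last equation says that $\dot y_{n+1}\in\theta(\dot y_n)T$. As all $\dot y_n$ lie in $L$, induction and \eqref{levi} give $\dot y_n\in L_n$. For large $n$ we thus obtain from Lemma~\ref{core} that
\[
C_{z_n}=C_{y_n}C_w\subset P_\infty\dot wB\subset G^w,
\]
and so $x\in G^w$. On the other hand $w\leq z_n$, so that $C_w\subset\overline{C_{z_n}}\subset\overline{E\cdot C_z}$. The last set is $E$-stable and therefore contains~$G^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The pieces cover $G$ by Proposition~\ref{descent}, and they are disjoint by Proposition~\ref{separation}. The rest is Theorem~\ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The set $\overline{C_z}$ is $E_B$-stable, so Lemmas \ref{proper} and \ref{exchange}(c) give
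\[
\overline{E\cdot C_z}=E\cdot\overline{C_z}=\bigcup_{z'\leq z}E\cdot C_{z'}.
\]
If a piece $G^w$ meets this set, then it meets some $C_{z'}$ with $z'\leq z$, and $w\preccurlyeq z$ by Proposition~\ref{separation}. As the pieces cover $G$, this proves ``$\subset$''.

Conversely, let $w\in\IW$ and $y\in W_I$ satisfy $z'=yw\psi(y)^{-1}\leq z$. The point $x=\dot y\dot w\varphi(\dot y)^{-1}$ lies in $G^w\cap C_{z'}$. By Proposition~\ref{descent} some piece contains $x$ and lies in $\overline{E\cdot C_{z'}}\subset\overline{E\cdot C_z}$. By disjointness this piece is $G^w$, which proves ``$\supset$''.
\end{proof}


\section{Orbitally finite zip data}\label{Finite}

If $E$ has finitely many orbits in $G$, then every piece contains an orbit of its own dimension. Since $\dot w\in G^w$, Theorem~\ref{C} therefore follows from Theorem~\ref{A} and the next result.

\begin{theorem}
Let $w\in\IW$, and suppose that $G^w$ contains an $E$-orbit of dimension $\dim G^w$. Then $E_B$ acts transitively on $C_w$. In particular $G^w$ is a single $E$-orbit.
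\end{theorem}

\begin{proof}
Choose a point $x\in C_w$ of that orbit. By Theorem~\ref{smooth} and Lemma~\ref{exchange}(c),
\[
\dim E_B\cdot x\ \geq\ \dim E\cdot x-\dim E/E_B\ =\ \dim B+\ell(w)\ =\ \dim C_w.
\]
So $E_B\cdot x$ is dense in $C_w$.

Let $N=R_uB$. The Bruhat decomposition gives a surjective morphism $\tau\colon C_w\to T$ whose fibers $Nt\dot wN$ are irreducible of dimension $\dim C_w-\dim T$. The group $E_B$ is the semidirect product of the unipotent group $R=E\cap(N\times N)$ and the torus $\{(t,\varphi(t))\mid t\in T\}$. The group $R$ preserves each fiber of $\tau$, while $(t,\varphi(t))$ multiplies $\tau$ by $t\theta(t)^{-1}$, where $\theta=\inn(\dot w)\circ\varphi$.

The homomorphism $T\to T$, $t\mapsto t\theta(t)^{-1}$ has closed image. This image is dense because $E_B\cdot x$ is dense. Thus $E_B$ permutes the fibers of $\tau$ transitively. Moreover
\[
\dim R\cdot x\ \geq\ \dim E_B\cdot x-\dim T\ =\ \dim C_w-\dim T,
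\]
so $R\cdot x$ is dense in the fiber through~$x$. It is closed in $G$ by Theorem~\ref{KR}, and hence equal to that fiber. Therefore $E_B\cdot x=C_w$.
\end{proof}

This completes the proof of the main results. We end with a complement that was not used above. By \eqref{levi}, the group $H$ of Construction~\ref{chain} is the largest subgroup of $L$ with $\theta(H)=H$. So $H\dot w=\dot wH_w$ in the notation of \cite[\S5]{PWZ}. The following proposition thus recovers the second description of the pieces given there, and shows that Theorem~\ref{C} applies to Frobenius isogenies.

\begin{proposition}
For every $w\in\IW$ we have $G^w=E\cdot(H\dot w)$. If $d\varphi=0$, then $G^w=E\cdot\dot w$.
\end{proposition}

\begin{proof}
Let $U_n$ and $V_n$ be the unipotent radicals of $P_n$ and $Q_n$. Since $\varphi(L\cap U_n)=M\cap V_n$, we have $E\cdot(xV_n)\subset E\cdot(U_nx)$ for all $x\in G$. Take $a\in H\dot w\subset\dot wQ_n$. By Lemma~\ref{parabolics}(a),
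\[
U_{n+1}a=U(L\cap\lexp{\dot w}{V_n})\,a\subset UaV_n.
\]
As $U\times1\subset E$, it follows that $E\cdot(U_{n+1}a)\subset E\cdot(U_na)$. Hence
\[
U_\infty aV_\infty\subset E\cdot(U_\infty a)\subset E\cdot(Ua)=E\cdot a.
\]
The first assertion now follows from $C_w\subset U_\infty H\dot wV_\infty\subset G^w$ (Lemma~\ref{core}).

If $d\varphi=0$, we use Lang's argument. For each $x\in H$ the map $h\mapsto hx\theta(h)^{-1}$ has bijective differential at~$1$. So all $\theta$-twisted conjugacy classes of $H$ are open, and there is only one. Thus $H\dot w=\{(h,\varphi(h))\cdot\dot w\mid h\in H\}$.
\end{proof}


\begin{thebibliography}{PWZ}

\bibitem[Be]{Be} R.~B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra \textbf{93} (1985), 332--353.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Math. 231, Springer, 2005.

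\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DL]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[FH]{FH} C.~Fang, X.~He, \emph{Notes on partial conjugation}, arXiv:1110.1689.

\bibitem[He1]{He1} X.~He, \emph{The $G$-stable pieces of the wonderful compactification}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3005--3024.

\bibitem[He2]{He2} X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. \textbf{215} (2007), 469--503.

\bibitem[He3]{He3} X.~He, \emph{Closure of Steinberg fibers and affine Deligne--Lusztig varieties}, arXiv:1003.0238.

\bibitem[Ko]{Ko} J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, arXiv:1703.05197.

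\bibitem[LY]{LY} J.-H.~Lu, M.~Yakimov, \emph{Partitions of the wonderful group compactification}, Transform. Groups \textbf{12} (2007), 695--723.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Parabolic character sheaves, I, II}, Moscow Math. J. \textbf{4} (2004), 153--179 and 869--896.

\bibitem[MW]{MW} B.~Moonen, T.~Wedhorn, \emph{Discrete invariants of varieties in positive characteristic}, Int. Math. Res. Not. (2004), no.~72, 3855--3903.

\bibitem[PWZ]{PWZ} R.~Pink, T.~Wedhorn, P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011), 253--300.

\bibitem[Sp1]{Sp1} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Progress in Math. 9, Birkh\"auser, 1998.

\bibitem[Sp2]{Sp2} T.~A.~Springer, \emph{An extension of Bruhat's lemma}, J. Algebra \textbf{313} (2007), 417--427.

\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

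\end{thebibliography}

\end{document}
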